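\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arccosh}{arccosh}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Generalized Mahler measures and their distance to the sup norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lal\'{\i}n proved that the generalized Mahler measure of $r$ copies of $P$, in disjoint sets of variables, tends to $\log\|P\|_\infty$. We determine the error in this limit. Among Laurent polynomials with at most $N+1$ monomials, of any degree and in any number of variables, the largest error is $N/r-\log(1-r^{-2/N})$ up to absolute constant factors, for all $N,r\ge2$. The best coefficient of $r^{-2/N}$ is asymptotic to $2\pi^2\gamma_N/N$, where $\gamma_N$ is Hermite's constant. For one-variable polynomials of given degree we find the largest error to within $\log 2$. This extends an inequality of Mahler to every $r$, with the best constant.
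\end{abstract}

\section{Introduction}

Let $\mu$ be the Haar probability measure on the torus $\TT^n$. The logarithmic Mahler measure of a nonzero rational function $P\in\Cset(x_1,\dots,x_n)$ is the average
\[ m(P)=\int_{\TT^n}\log|P|\dd\mu .\]
Gon and Oyanagi \cite{GO} extended it to several functions by setting
\[ m(f_1,\dots,f_r)=\int_{\TT^n}\max_{1\le i\le r}\log|f_i|\dd\mu .\]
We write $m_r(P)$ for this generalized Mahler measure when the $f_i$ are $r$ copies of $P$ in disjoint sets of variables. Thus $m_1(P)=m(P)$ and $m_2(P)=m(P(x)+zP(y))$.

Gon and Oyanagi expressed $m_r(1-x)$ in terms of zeta values. Lal\'{\i}n \cite{L} recovered their formula by means of regulators and treated $(1-x)/(1+x)$ and $1+x-x^{-1}$ as well. For arbitrary $P$ she proved \cite[Proposition 3]{L} that
\begin{equation}\label{eq:lalin}
\lim_{r\to\infty}m_r(P)=\log\|P\|_\infty ,
\end{equation}
the norm being taken on $\TT^n$. Her argument gives no rate for the error
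\[ \delta_r(P)=\log\|P\|_\infty-m_r(P),\]
and no uniformity in $P$. Issa and Lal\'{\i}n \cite{IL} later studied a limit of another kind, in which $r$ is fixed and the polynomials vary.

The error is well understood for $r=1$. Mahler's inequality \cite{M} says that $\delta_1(P)\le d\log2$ for a one-variable polynomial of degree $d$. Following Dobrowolski and Smyth \cite{DS}, Akhtari and Vaaler \cite{AV} obtained $\delta_1(P)\le N\log 2$ for any Laurent polynomial with $N+1$ monomials. For $r\ge2$ we know of no general sharp bound. The closest results are the Remez-type inequalities of Nazarov \cite{N1,N2} and of Tikhonov and Yuditskii \cite{TY}, which we will use, and the work on recovering the sup norm from well-chosen sample points \cite{KKT,KT}.

In this work we find the optimal uniform rate in (\ref{eq:lalin}). Let $\Delta_N(r)$ be the supremum of $\delta_r(P)$ over all nonzero complex Laurent polynomials with at most $N+1$ monomials, with no restriction on the degree or on the number of variables. Our main result, Theorem \ref{thm:main}, is that
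\begin{equation}\label{eq:main}
\Delta_N(r)\asymp\frac Nr+\log\frac1{1-r^{-2/N}}\qquad\text{for all } N\ge2,\ r\ge2 .
\end{equation}
Here and below, implied constants are absolute unless a subscript indicates otherwise. There are three regimes:

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
range & order of $\Delta_N(r)$ & example\\ \hline
$r\le N/\log N$ & $N/r$ & a Chebyshev polynomial\\
$N/\log N\le r\le 2^N$ & $\log(N/\log r)$ & $1+x_1+\dots+x_N$\\
$r\ge 2^N$ & $r^{-2/N}$ & $1+x_1+\dots+x_N$
\end{tabular}
\end{center}

\noindent The remaining case $N=1$ is computed exactly in Section \ref{sec:binomial}.

The constant in the last regime is governed by lattice packings. Let $\gamma_N$ be Hermite's constant, the largest possible squared length of a shortest nonzero vector in a lattice of rank $N$ and covolume $1$. Theorem \ref{thm:hermite} shows that the upper and lower limits of $r^{2/N}\Delta_N(r)$ as $r\to\infty$ are both
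\begin{equation}\label{eq:hermite}
\frac{2\pi^2\gamma_N}{N}\left(1+O\left(\frac{\log N}N\right)\right).
\end{equation}

We then turn to the degree. Put
\begin{equation}\label{eq:cr}
c_r=\sup_{0<\alpha<\pi/2}J_r(\alpha),\qquad
J_r(\alpha)=\int_0^\alpha\Bigl(1-\frac{2\phi}\pi\Bigr)^r\frac{\sin\phi\dd\phi}{\sqrt{\sin^2\alpha-\sin^2\phi}} .
\end{equation}
Theorem \ref{thm:degree} states that, for all $d,r\ge1$,
\begin{equation}\label{eq:degree}
c_rd-\log2\ \le\sup_{0\ne P\in\Cset[x],\ \deg P\le d}\delta_r(P)\ \le\ c_rd .
\end{equation}
Since $c_1=\log 2$, this contains Mahler's inequality, and the constant is best possible for every $r$.

Finally, we find the order of the largest error for given degree in $n$ variables, and the asymptotic form of $m_r(P)$ for each fixed rational function (Propositions \ref{prop:several} and \ref{prop:fixed}). We do not decide whether the degree in (\ref{eq:degree}) can be replaced by the number of monomials, in the sense that $\Delta_N(r)=c_rN+o(N)$ for fixed $r\ge2$. We obtain this only up to an absolute constant factor.

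\section{Estimates for level sets}

In this section and the next, $P$ has at most $k=N+1\ge2$ monomials. After scaling, rotating the variables and dividing by a monomial, we may assume that
\[ P=\sum_{j=0}^Nb_jx^{\lambda_j},\qquad \lambda_0=0,\qquad P(1,\dots,1)=\|P\|_\infty=1 .\]
The exponents are distinct, and some $b_j$ may vanish. We need lower bounds for
\[ \sigma(t)=\mu\{|P|\ge\e^{-t}\|P\|_\infty\},\qquad t>0,\]
that depend only on $N$. Large, intermediate and small $t$ call for different arguments.

For large $t$ we use two theorems of Nazarov. There are absolute constants $A_1,A_2$ with the following properties. If $p$ is a one-variable Laurent polynomial with at most $N+1$ monomials and $E\subset\TT$ has measure $s>0$, then
\begin{align}
\|p\|_\infty&\le(A_1/s)^N\sup_E|p|, \label{eq:naz1}\\
\int_\TT|p|^2\dd\mu&\le\e^{A_2N(1-s)}\int_E|p|^2\dd\mu\qquad\text{if } s\ge1/3. \label{eq:naz2}
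\end{align}
These are proved in \cite{N1} and \cite{N2} respectively. The second is also stated in this form in \cite{BSW}.

\begin{lem}\label{lem:large}
There is an absolute constant $A\ge1$ such that $\mu\{|P|<\e^{-t}\|P\|_2\}\le\e^{-t/(AN)}$ for all $t>0$.
\end{lem}
\begin{pf}
Suppose first that $n=1$, and that the set in question has measure $s>0$. If $s\le1/3$, then (\ref{eq:naz1}) gives $\e^t\le(A_1/s)^N$. If $s\ge1/3$, then (\ref{eq:naz2}) gives $\e^{2t}\le\e^{A_2N(1-s)}\le s^{-A_2N}$. In both cases $\e^t\le s^{-AN}$ for a suitable $A$.

In general, choose $a\in\Zset^n$ such that the integers $a\cdot\lambda_j$ are distinct. For each $x\in\TT^n$, the polynomial $z\mapsto P(x_1z^{a_1},\dots,x_nz^{a_n})$ has $L^2$ norm $\|P\|_2$. Apply the one-variable case to it and integrate over $x$.
\end{pf}

For intermediate $t$ we take powers, as Barvinok \cite{B} does to compare $L^\infty$ and $L^{2q}$ norms.

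\begin{lem}\label{lem:middle}
For an integer $q\ge1$, let $D_q=\binom{N+q}q$. Then $\sigma\bigl(\frac1{2q}\log 2D_q\bigr)\ge\frac1{2D_q}$.
\end{lem}
\begin{pf}
The polynomial $P^q$ has at most $D_q$ monomials, so $\int|P|^{2q}\dd\mu\ge1/D_q$ by the Cauchy--Schwarz inequality. The set where $|P|^{2q}<1/(2D_q)$ contributes at most $1/(2D_q)$, and $|P|\le1$ elsewhere.
\end{pf}

For small $t$ we look for translations that hardly move $P$. Pairing a translation with its inverse removes the first-order term, and this produces the exponent $N/2$.

\begin{lem}\label{lem:small}
Let $B=486^2$. Then $\sigma(t)\ge(t/B)^{N/2}$ for $0<t\le1$.
\end{lem}
\begin{pf}
Recall that a subset of a ball of radius $\rho$ in a real normed space of dimension $D$ can be covered by at most $(1+2\rho/\epsilon)^D$ closed balls of radius $\epsilon$ centered in that subset.

Give the span of the $x^{\lambda_j}$ the sup norm. For $h\in\TT^n$, the translation $\tau_hf(x)=f(hx)$ is a diagonal isometry of this space. The operators $\tau_h-1$ have norm at most $2$ and, because $\lambda_0=0$, lie in a real space of dimension $2N$. Also $\|\tau_h-\tau_{h'}\|=\|\tau_{h/h'}-1\|$. Therefore $\TT^n$ is covered by $81^N$ translates of $E=\{h:\|\tau_h-1\|\le1/2\}$.

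For $h\in E$, the logarithm $L_h=-\sum_{j\ge1}(1-\tau_h)^j/j$ has norm less than $1$. Its diagonal entries are purely imaginary and the first is zero, so it lies in a real space of dimension $N$. Let $0<\epsilon\le1$. If $\|L_h-L_{h'}\|\le\epsilon$, then $\tau_{h/h'}=\exp(L_h-L_{h'})$ shows that $h/h'$ belongs to
\[ E_\epsilon=\{h:\|\tau_h+\tau_h^{-1}-2\|\le2\cosh\epsilon-2\}.\]
Thus $E$ is covered by $(3/\epsilon)^N$ translates of $E_\epsilon$, and $\mu(E_\epsilon)\ge(\epsilon/243)^N$.

For $h\in E_\epsilon$, evaluating $(\tau_h+\tau_h^{-1}-2)P$ at $(1,\dots,1)$ gives
\[ \max\{|P(h)|,|P(h^{-1})|\}\ge2-\cosh\epsilon\ge\e^{-\epsilon^2}.\]
Hence $\sigma(\epsilon^2)\ge\mu(E_\epsilon)/2\ge(\epsilon/486)^N$.
\end{pf}

When $t$ is very small we can replace $B$ by an essentially optimal constant. We identify $\TT^N$ with $\Rset^N/2\pi\Zset^N$. The next lemma uses the averaging over sublattices that is familiar from the Minkowski--Hlawka theorem.

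\begin{lem}\label{lem:lattice}
Let $H$ be a subtorus of $\TT^N$ with Haar probability measure $\mu_H$, and let $Q$ be a positive definite quadratic form on $\Rset^N$. If the ellipsoid $E=\{Q\le\rho^2\}$ injects into $\TT^N$, then
\[ \mu_H(E)\ge\frac1{2\sqrt{\det Q}}\left(\frac{\rho^2}{4\pi^2\gamma_N}\right)^{N/2}.\]
\end{lem}
\begin{pf}
The set $E$ is closed and $\mu_H$ is a weak limit of uniform measures on finite subgroups. It is therefore enough to prove the inequality for a finite subgroup $H$. Its preimage in $\Rset^N$ is a lattice $L$, of covolume $V=(2\pi)^N\sqrt{\det Q}/|H|$ with respect to $Q$.

Let $M=|L\cap E|$, and choose a prime $p$ with $M<p\le2M$. By convexity, $E$ contains no nonzero point of $pL$. So each of the $M-1$ nonzero points of $L\cap E$ is killed by a proportion $1/p$ of the homomorphisms $L\to\Zset/p\Zset$, and some homomorphism kills none of them. Its kernel has covolume at most $2MV$ and meets $E$ only at $0$. Hence $\rho^2\le\gamma_N(2MV)^{2/N}$, which is the stated bound for $\mu_H(E)=M/|H|$.
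\end{pf}

\begin{lem}\label{lem:tiny}
Let $N\ge2$ and $0<\epsilon<1$. There is $t_0>0$, depending only on $N$ and $\epsilon$, such that
\[ \sigma(t)\ge\frac{k^{k/2}}4\left(\frac t{2\pi^2\gamma_N(1+2\epsilon)^2}\right)^{N/2}\qquad(0<t\le t_0).\]
\end{lem}
\begin{pf}
Let $H\subset\TT^N$ be the image of $x\mapsto(x^{\lambda_1},\dots,x^{\lambda_N})$, and put $f(\theta)=\sum_{j=0}^N b_j\e^{\ii\theta_j}$ with $\theta_0=0$. The distribution of $P$ under $\mu$ is that of $f$ under $\mu_H$. Set
\[ p_j=|b_j|+\frac\epsilon k,\qquad Q(\theta)=\min_{\phi\in\Rset}\sum_{j=0}^Np_j(\theta_j-\phi)^2 .\]
Since $|b_j|\le1$, the form $Q$ is comparable to the standard one, with constants depending only on $N$ and $\epsilon$. Its determinant is
\[ \det Q=\frac{\prod_j p_j}{\sum_j p_j}\le k^{-k}\Bigl(\sum_jp_j\Bigr)^N .\]
We have $\e^{-\ii\phi}f(\theta)+\e^{\ii\phi}f(-\theta)=2\sum b_j\cos(\theta_j-\phi)$ and $\sum b_j=1$. Therefore $\max|f(\pm\theta)|\ge1-Q(\theta)/2$, and
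\begin{equation}\label{eq:sym}
\sigma(t)\ge\tfrac12\,\mu_H\{Q\le2(1-\e^{-t})\}.
\end{equation}
If $\sum|b_j|\le1+\epsilon$, the claim follows from (\ref{eq:sym}) and Lemma \ref{lem:lattice}.

Suppose now that $\sum|b_j|>1+\epsilon$. This sum is the maximum of $|f|$ on $\TT^N$, whereas $|f|\le1$ on $H$. So $H$ misses a cube of side $\epsilon/N$. Fix a real trigonometric polynomial that has positive mean and is negative outside a cube of this size. One of its translates has negative mean on $H$. Hence one of its finitely many nontrivial characters is trivial on $H$.

For $\rho\le1$, the kernel of that character is covered by $O_{N,\epsilon}(\rho^{1-N})$ balls of diameter $\rho$. By translation invariance, the ball of radius $\rho$ about $0$ has $\mu_H$-measure $\gg_{N,\epsilon}\rho^{N-1}$. Now (\ref{eq:sym}) gives $\sigma(t)\gg_{N,\epsilon}t^{(N-1)/2}$, which is stronger than the claim when $t_0$ is small.
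\end{pf}

\section{The relation with generalized Mahler measure}

The number $m_r(P)$ is the expected maximum of $\log|P|$ at $r$ independent uniform points of the torus. If $u^*$ denotes the nonincreasing rearrangement of $\log|P|$ on $(0,1)$, it follows that
\begin{equation}\label{eq:layer}
m_r(P)=\int_0^1u^*(s)\,r(1-s)^{r-1}\dd s,\qquad \delta_r(P)=\int_0^\infty(1-\sigma(t))^r\dd t .
\end{equation}
For $r\ge2$ we write
\[ K=1+\frac N{\log r}.\]

\begin{prop}\label{prop:upper}
For $N,r\ge2$ we have
\begin{align}
\Delta_N(r)&\le\tfrac12\log K+\tfrac12\log\log3K+O(1+N/r),\label{eq:U1}\\
\Delta_N(r)&\ll r^{-2/N}\qquad\text{if } r\ge B^N,\label{eq:U2}\\
\limsup_{r\to\infty}r^{2/N}\Delta_N(r)&\le4^{2/N}k^{-k/N}\,2\pi^2\gamma_N .\label{eq:U3}
\end{align}
\end{prop}
\begin{pf}
Since $\|P\|_2\ge k^{-1/2}$, Lemma \ref{lem:large} gives $1-\sigma(t+\frac12\log k)\le\e^{-t/(AN)}$. Thus, for all $r\ge1$,
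\begin{equation}\label{eq:first}
\delta_r(P)\le\tfrac12\log k+AN/r .
\end{equation}
In particular $\delta_1(P)\le2AN$, and so for every $t_0>0$
\begin{equation}\label{eq:tail}
\int_{t_0}^\infty(1-\sigma(t))^r\dd t\le2AN\e^{-(r-1)\sigma(t_0)} .
\end{equation}

If $r<16N^2$, then $k\ll K\log3K$, and (\ref{eq:U1}) follows from (\ref{eq:first}). If $r\ge16N^2$, there is a largest $q\ge1$ with $2D_q\le\sqrt r$. Put $z=1+N/q$. The bound $\binom{N+q}q\le(\e z)^q$ and the maximality of $q$ give
\[ 2D_q\le(2\e z)^q,\qquad \sqrt r<2D_{q+1}\le(2\e z)^{2q}.\]
The second inequality implies $z\le4K\log(2\e z)$, whence $z\ll K\log3K$. By the first and Lemma \ref{lem:middle}, $t_0=\frac12\log(2\e z)$ satisfies $\sigma(t_0)\ge r^{-1/2}$. Then (\ref{eq:tail}) gives $\delta_r(P)\le t_0+2AN\e^{-\sqrt r/2}$, which proves (\ref{eq:U1}).

Next observe that for $c>0$
\begin{equation}\label{eq:gamma}
\int_0^\infty\e^{-rct^{N/2}}\dd t=\Gamma(1+2/N)(rc)^{-2/N}\le(rc)^{-2/N}.
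\end{equation}
If $r\ge B^N$, then $\sigma(1)\ge r^{-1/2}$ by Lemma \ref{lem:small}. That lemma, (\ref{eq:gamma}), and (\ref{eq:tail}) with $t_0=1$ give
\[ \delta_r(P)\le Br^{-2/N}+2AN\e^{-\sqrt r/2}\ll r^{-2/N},\]
since $N\le\log r$. This is (\ref{eq:U2}).

For (\ref{eq:U3}), use Lemma \ref{lem:tiny} and its $t_0$ in the same way. The tail (\ref{eq:tail}) is exponentially small in $r$, uniformly in $P$. Then let $\epsilon\to0$.
\end{pf}

\section{Examples}

We now construct polynomials for which the error is large.

\subsection{Binomials}\label{sec:binomial}

For $a,b\ge0$ and $|x|=1$ we have $|a+bx|\ge(a+b)|1+x|/2$. Hence $\Delta_1(r)=\delta_r(1+x)=\delta_r(1-x)$. Here $u^*(s)=\log(2\cos\frac{\pi s}2)$. Expanding by means of the product formula for the cosine and using (\ref{eq:layer}), we find
\[ \Delta_1(r)=\sum_{j\ge1}\frac{(1-4^{-j})\zeta(2j)}{j\binom{r+2j}{2j}}=\frac{\pi^2}{4(r+1)(r+2)}+O(r^{-4}).\]
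Together with the formula for $m_{2m-1}(1-x)$ in \cite{GO,L}, this supplies the error term in the limit that ends \cite{L}:
\[ \sum_{j=1}^{m-1}(-1)^j\binom{2m-1}{2j}\frac{(2j)!(1-2^{2j})}{(2\pi)^{2j}}\zeta(2j+1)=\log2-\frac{\pi^2}{8m(2m+1)}+O(m^{-4}).\]

\subsection{A linear form}

Let $\ell=(x_0+x_1+\dots+x_N)/k$, where $x_0=1$ and $k=N+1$, and let $r\ge2$. The multinomial theorem gives $\int|\ell|^{2q}\dd\mu\le q!\,k^{-q}$, so $\int\e^{k|\ell|^2/2}\dd\mu\le2$. By Jensen's inequality, the expected maximum of $|\ell|^2$ at $r$ points is at most $2\log(2r)/k$. A second use of Jensen's inequality gives $\delta_r(\ell)\ge\frac12\log\frac k{2\log2r}$. Since also $\delta_r(\ell)\ge0$,
\begin{equation}\label{eq:L1}
\delta_r(\ell)\ge\tfrac12\log(K/5).
\end{equation}

Suppose next that $|\ell(x)|\ge\e^{-t}$. Then
\begin{equation}\label{eq:variance}
\sum_{i,j}|x_i-x_j|^2=2k^2(1-|\ell|^2)\le4k^2t .
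\end{equation}
For some $i$, writing $x_j/x_i=\e^{2\pi\ii s_j}$ with $|s_j|\le\frac12$, we therefore have $\sum_{j\ne i}s_j^2\le kt/4$. A ball of radius $\rho$ in $\Rset^N$ has volume at most $(2\pi\e\rho^2/N)^{N/2}$. Thus $\sigma(t)\le k(\pi\e t)^{N/2}\le(4\pi\e t)^{N/2}$. For $t\le(2r)^{-2/N}/(4\pi\e)$ we get $(1-\sigma(t))^r\ge\frac12$, and so
\begin{equation}\label{eq:L2}
\delta_r(\ell)\gg r^{-2/N}.
\end{equation}

\subsection{An example involving Chebyshev polynomials}\label{sec:cheb}

Let $T_d$ be the Chebyshev polynomial of degree $d$ and let $0<\alpha<\pi/2$. Then
\[ P_{d,\alpha}(x)=x^{d/2}\,T_d\left(\frac{x^{1/2}+x^{-1/2}}{2\cos\alpha}\right)\]
is a polynomial of degree $d$, the extremal one in the Remez inequality of \cite{TY}. For $x=\e^{2\ii\phi}$ with $|\phi|\le\pi/2$, define
\[ g_\alpha(x)=\arccosh\max\Bigl\{1,\frac{\cos\phi}{\cos\alpha}\Bigr\},\qquad w(x)=r\Bigl(1-\frac{2|\phi|}\pi\Bigr)^{r-1}.\]
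The function $g_\alpha$ is nonincreasing in $|\phi|$, so its expected maximum at $r$ points is $\int g_\alpha w\dd\mu$. Integration by parts gives
\begin{equation}\label{eq:J}
g_\alpha(1)-\int_\TT g_\alpha w\dd\mu=J_r(\alpha).
\end{equation}
On the circle $|P_{d,\alpha}|\le\e^{dg_\alpha}$, while $P_{d,\alpha}(1)=\cosh(dg_\alpha(1))\ge\frac12\e^{dg_\alpha(1)}$. Hence
\begin{equation}\label{eq:L3}
\delta_r(P_{d,\alpha})\ge dJ_r(\alpha)-\log2 .
\end{equation}
For $\alpha=\pi/(4r)$, the factor $(1-2\phi/\pi)^r$ in (\ref{eq:cr}) is at least $\frac12$. Since $g_\alpha(1)\ge\alpha$, we obtain $c_r\ge\pi/(8r)$.

\subsection{An example involving dense lattices}

Fix $N\ge3$. We will restrict $\ell$ to a circle in $\TT^N$ whose strands form a dense lattice packing. The circle is built by the device that Sloane, Vaishampayan and Costa \cite{SVC} use to approximate lattices by projections of $\Zset^N$.

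With $\theta_0=0$, give $\Rset^N$ the Euclidean norm
\[ |\theta|^2=\frac1k\sum_{j=0}^N\theta_j^2-\Bigl(\frac1k\sum_{j=0}^N\theta_j\Bigr)^2 .\]
This form has determinant $k^{-k}$, so $\TT^N$ has volume $(2\pi)^Nk^{-k/2}$. By the identity in (\ref{eq:variance}), $|\ell|=1$ only at $\theta=0$, and $-\log|\ell|\sim|\theta|^2/2$ near that point.

Write $\gamma=\gamma_{N-1}$, and let $L$ be a lattice of rank $N-1$ and covolume $1$ whose shortest nonzero vectors have length $\sqrt\gamma$. By Gram--Schmidt there are linear forms $\beta_1,\dots,\beta_{N-1}$, with $\beta_i$ involving only $\theta_1,\dots,\theta_i$, whose Gram matrix in the dual norm is that of a basis of the dual lattice $L^*$. For large $X$, form $\xi_i$ by rounding the coefficients of $X\beta_i$ to integers and adding $\theta_{i+1}$. Then $\theta_1,\xi_1,\dots,\xi_{N-1}$ is a basis of the integral linear forms. So the conditions $\xi_i(\theta)\in2\pi\Zset$ define a circle
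\[ H=\{(x,x^{n_2},\dots,x^{n_N}):x\in\TT\},\qquad n_j\in\Zset .\]
We take $P(x)=\ell(x,x^{n_2},\dots,x^{n_N})$.

The preimage of $H$ in $\Rset^N$ is a union of parallel lines. They cut the orthogonal hyperplane in $2\pi$ times the lattice dual to $\sum\Zset\xi_i$. Since $\xi_i/X\to\beta_i$ as $X\to\infty$, this cross-section has covolume $\sim(2\pi/X)^{N-1}$ and minimal distance $\rho\sim2\pi\sqrt\gamma/X$. The length of $H$ is the volume of $\TT^N$ divided by that covolume, and so is $\sim2\pi k^{-k/2}X^{N-1}$.

The open ball of radius $\rho$ about $0$ meets only one of the lines. Its $\mu_H$-measure is therefore at most $(2+o(1))\sqrt\gamma\,k^{k/2}X^{-N}$. Outside this ball, $-\log|\ell|\ge(1+o(1))\rho^2/2$. Choose $X^N=2N\sqrt\gamma\,k^{k/2}r$. Then $r$ random points of $H$ all miss the ball with probability at least $1-1/N+o(1)$, and we conclude that
\begin{equation}\label{eq:L4}
\liminf_{r\to\infty}r^{2/N}\Delta_N(r)\ge\Bigl(1-\frac1N\Bigr)(4N^2\gamma_{N-1})^{-1/N}k^{-k/N}\,2\pi^2\gamma_{N-1}.
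\end{equation}

\section{Limit formulas with error terms}

\subsection{The case of a given number of monomials}

\begin{thm}\label{thm:main}
For all $N\ge2$ and $r\ge2$, with absolute implied constants,
\[ \Delta_N(r)\asymp\frac Nr+\log\frac1{1-r^{-2/N}} .\]
If $r\ge N$, then moreover $\Delta_N(r)=\frac12\log K+O(\log\log3K)$, where $K=1+N/\log r$.
\end{thm}
\begin{pf}
The last assertion follows from (\ref{eq:U1}) and (\ref{eq:L1}).

Put $\Phi=-\log(1-r^{-2/N})$. Then $\Phi\ge r^{-2/N}$ and $\Phi=\log K+O(1)$. If $r\le B^N$, it follows that $\Phi\asymp1+\log K$, and (\ref{eq:U1}) gives the upper bound. If $r\ge B^N$, we use (\ref{eq:U2}).

For the lower bound, $\Delta_N(r)\gg\Phi$ follows from (\ref{eq:L1}) when $K\ge25$. When $K\le25$ we have $r^{-2/N}\le\e^{-1/12}$, so $\Phi\ll r^{-2/N}$ and (\ref{eq:L2}) applies. It remains to show that $\Delta_N(r)\gg N/r$. If $N\ge4r$, Section \ref{sec:cheb} gives
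\[ \Delta_N(r)\ge\frac{\pi N}{8r}-\log2\ge\frac N{5r}.\]
If $N<4r$, then $r^{1-2/N}\ge(N/4)^{1-2/N}\ge N/9$, so that $N/r\le9r^{-2/N}\le9\Phi$.
\end{pf}

\begin{thm}\label{thm:hermite}
For $N\ge3$, the upper and lower limits of $r^{2/N}\Delta_N(r)$ as $r\to\infty$ are both of the form (\ref{eq:hermite}).
\end{thm}
\begin{pf}
Minkowski's theorem gives $\gamma_{N-1}\le N$. Mordell's inequality \cite{Mo} states that $\gamma_N\le\gamma_{N-1}^{(N-1)/(N-2)}$. Hence $\gamma_{N-1}\ge N^{-1/(N-2)}\gamma_N$. Since $k^{-k/N}=N^{-1}(1+O(\frac{\log N}N))$, the theorem follows from (\ref{eq:U3}) and (\ref{eq:L4}).
\end{pf}

\subsection{The case of a given degree}

\begin{thm}\label{thm:degree}
Let $d,r\ge1$, and let $c_r$ be given by (\ref{eq:cr}). Every nonzero $P\in\Cset[x]$ of degree at most $d$ satisfies
\[ \log\|P\|_\infty\le m_r(P)+c_rd ,\]
and the supremum of $\delta_r(P)$ over these $P$ is at least $c_rd-\log2$.
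\end{thm}
\begin{pf}
The lower bound is (\ref{eq:L3}). For $r=1$, Fatou's lemma as $\alpha\to\pi/2$ gives
\[ c_1\ge\int_0^{\pi/2}(1-2\phi/\pi)\tan\phi\dd\phi=\log2 .\]
So the upper bound follows from Mahler's inequality, and (\ref{eq:L3}) then forces $c_1=\log2$.

Let $r\ge2$. The difficulty is that $m_r$ is not additive over the factors of $P$. We will bound it below by an additive quantity $\int\log|P|\,W\dd\mu$. The weight $W$ equals $w$ on a suitable arc and is obtained by balayage on the rest of the circle.

We use the coordinate $y=\tan\phi$, so that $x=\frac{1+\ii y}{1-\ii y}$ and $\dd\mu=\frac{\dd y}{\pi(1+y^2)}$. We regard $w$ as an even function of $y$. For $y\ge0$ put
\[ G(y)=\int_{|y'|\ge y}w\dd\mu=\Bigl(\frac2\pi\arccot y\Bigr)^r,\qquad\text{so that}\quad w=-\frac\pi2(1+y^2)G' .\]
The function $1/G$ is convex, because
\[ \Bigl(\frac1{\arccot y}\Bigr)''=\frac{2(1-y\arccot y)}{(1+y^2)^2\arccot^3y}>0 .\]

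\medskip\noindent{\it Choice of the arc.}
For $a>0$ write $v=v(\eta)=\sqrt{a^2-\eta^2}$, and define for $y>0$
\[ R(y)=\int_0^a\frac{\eta G(\eta)-yG(y)}{y^2-\eta^2}\,\frac{\dd\eta}v .\]
Integrating the derivative of $(G(\eta)-\eta G(a)/a)/v$ over $(0,a)$, we find
\begin{equation}\label{eq:fit}
aR(a)=-1-a\int_0^aG'(\eta)\frac{\dd\eta}v .
\end{equation}
The right side is continuous in $a$ and tends to $-1$ as $a\to0$. Since $a/v\ge1+\eta^2/(2a^2)$, it is at least
\[ \frac1{2a^2}\int_0^a\eta^2|G'(\eta)|\dd\eta-G(a).\]
This is positive for large $a$, because $G(a)\le a^{-r}$ and, when $r=2$, the integral tends to infinity. We may therefore fix $a=\tan\alpha$ with $R(a)=0$. We claim that
\begin{equation}\label{eq:sign}
R\le0\ \text{ on }(0,a),\qquad R\ge0\ \text{ on }(a,\infty).
\end{equation}
Indeed, the kernel
\[ \kappa(y,\eta)=\frac{\eta G(\eta)-yG(y)}{(y-\eta)G(y)}=\eta G(\eta)\,\frac{1/G(y)-1/G(\eta)}{y-\eta}-1\]
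is nondecreasing in $y$, by convexity. For $\eta<a$, the sign of $\kappa(a,\eta)$ is that of $\eta/(aG(a))-1/G(\eta)$. The latter function is concave, negative at $0$, and zero at $a$. So there is $\eta_0$ such that $\kappa(a,\eta)\le0$ on $(0,\eta_0)$ and $\kappa(a,\eta)\ge0$ on $(\eta_0,a)$. For $y>a$, the quotient $\frac{a+\eta}{y+\eta}$ increases with $\eta$, and thus
\[ \frac{R(y)}{G(y)}=\int_0^a\frac{\kappa(y,\eta)\dd\eta}{(y+\eta)v}\ge\int_0^a\frac{a+\eta}{y+\eta}\,\frac{\kappa(a,\eta)\dd\eta}{(a+\eta)v}\ge\frac{a+\eta_0}{y+\eta_0}\,\frac{R(a)}{G(a)}=0 .\]
For $y<a$ both inequalities are reversed. This proves (\ref{eq:sign}).

\medskip\noindent{\it Construction of the weight.}
Let $I\subset\TT$ be the arc $|y|<a$, let $F=\TT\setminus I$, and let $\Omega$ be the complement of $F$ in the Riemann sphere. Let $\nu$ be the unit mass at $y=0$ minus the restriction of $w\dd\mu$ to $I$. For an even, absolutely continuous $f$ with $f(a)=0$,
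\begin{equation}\label{eq:parts}
\int f\dd\nu=f(0)+\int_0^afG'\dd\eta=-\int_0^af'G\dd\eta .
\end{equation}
Let $\omega_\eta$ be the harmonic measure of $\Omega$ at $\eta$. We define the even function $W$ by
\[ W=w\ \text{ on } I,\qquad W\dd\mu=\int\omega_\eta\dd\nu(\eta)\ \text{ on } F .\]
Then $\int W\dd\mu=1$.

The map $y\mapsto\sqrt{a^2-y^2}$ is a branched double cover from $\Omega$ to the right half-plane. Hence, for $y>a$ and $b=\sqrt{y^2-a^2}$, we have $\omega_\eta\{|y'|\ge y\}=\frac2\pi\arctan(v/b)$. We also need the elementary integrals
\begin{equation}\label{eq:elem}
\int_0^a\frac{\dd\eta}{(y^2-\eta^2)v}=\begin{cases}\pi/(2yb),&y>a,\\ 0,&0<y<a,\end{cases}
\qquad\int_0^a\frac{\dd\eta}{(1+\eta^2)v}=\frac\pi{2\sqrt{1+a^2}},
\end{equation}
where the first is a principal value if $y<a$. Put $\widetilde G(y)=\int_{|y'|\ge y}W\dd\mu$. Then $\widetilde G=G$ on $[0,a]$. For $y>a$, (\ref{eq:sign})--(\ref{eq:elem}) give
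\begin{equation}\label{eq:major}
\widetilde G(y)=\frac{2b}\pi\int_0^a\frac{\eta G(\eta)\dd\eta}{(y^2-\eta^2)v}=G(y)+\frac{2b}\pi R(y)\ge G(y).
\end{equation}

Next we show that $W$ is nonincreasing in $|y|$. Differentiating the expression for $\widetilde G$ given by the middle term of (\ref{eq:parts}), we get for $y>a$
\[ \widetilde G'(y)=-\frac{2y}{\pi b}\left(\frac a{y^2}+\int_0^a\frac{vG'(\eta)\dd\eta}{y^2-\eta^2}\right)=\frac{2b}{\pi y}\int_0^a\frac{\eta^2G'(\eta)\dd\eta}{(y^2-\eta^2)v}.\]
The second equality uses $a=-a^2\int_0^aG'\dd\eta/v$, which comes from (\ref{eq:fit}). Since $W=-\frac\pi2(1+y^2)\widetilde G'$, this becomes
\[ W(y)=\frac{2b}{\pi y}\int_0^a\Bigl(\frac{y^2}{y^2-\eta^2}-\frac1{1+\eta^2}\Bigr)\frac{w(\eta)}v\dd\eta\ge0 .\]
By (\ref{eq:elem}), $W(y)=w(a)+\frac byS(y)$, where
\[ S(y)=\frac2\pi\int_0^a\Bigl(\frac{y^2}{y^2-\eta^2}-\frac1{1+\eta^2}\Bigr)\frac{w(\eta)-w(a)}v\dd\eta-\frac{w(a)}{\sqrt{1+a^2}} .\]
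The function $S$ is decreasing. If $S(y_1)>0$ for some $y_1>a$, then $W>w(a)>w$ on $(a,y_1)$. This would give $\widetilde G(y_1)<G(y_1)$, contrary to (\ref{eq:major}). So $S\le0$. As $b/y$ is increasing, $W$ is nonincreasing on $(a,\infty)$ and at most $w(a)$ there, as required.

View $u^*$ as a function on the circle by putting $s=2|\phi|/\pi$. The Hardy--Littlewood rearrangement inequality, then $\widetilde G\ge G$, and finally (\ref{eq:layer}) yield
\begin{equation}\label{eq:additive}
\int_\TT\log|P|\,W\dd\mu\le\int_\TT u^*W\dd\mu\le\int_\TT u^*w\dd\mu=m_r(P).
\end{equation}

\medskip\noindent{\it The contribution of one zero.}
Let $g$ be the Green function of $\Omega$, extended by zero on $F$. In the coordinate $x$ we have the standard identity
\[ \log|x-\zeta|-\int_F\log|x'-\zeta|\dd\omega_x(x')=g(x,\infty)-g(x,\zeta)\qquad(x\in I,\ \zeta\in\Cset).\]
Here $g(x,\infty)=\frac12\log|x|+\log|z+\sqrt{z^2-1}|$ with $z=\frac{x^{1/2}+x^{-1/2}}{2\cos\alpha}$, the root being chosen to make the second term nonnegative. On the circle this is $g_\alpha$. Integrating the identity against $\nu$ and using (\ref{eq:J}), we obtain
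\begin{equation}\label{eq:zero}
\log|1-\zeta|-\int_\TT\log|x-\zeta|\,W\dd\mu=J_r(\alpha)-U(\zeta),\qquad U(\zeta)=\int g(\cdot,\zeta)\dd\nu .
\end{equation}
Clearly $U=0$ on $F$. On $I$, in the coordinate $y$, the double cover gives
\[ g(\eta,y)+g(-\eta,y)=\log\left|\frac{v(y)+v(\eta)}{v(y)-v(\eta)}\right| .\]
Formula (\ref{eq:parts}) applies to this function of $\eta$, with a principal value at its logarithmic singularity. By (\ref{eq:elem}) and (\ref{eq:sign}), for $0<y<a$,
\[ U(\pm y)=-v(y)\ \mathrm{p.v.}\!\int_0^a\frac{\eta G(\eta)\dd\eta}{(y^2-\eta^2)v(\eta)}=-v(y)R(y)\ge0 .\]
So the left side of (\ref{eq:zero}) is at most $J_r(\alpha)$ for $\zeta\in\TT$. Since $W$ is a bounded probability density, that left side is continuous with values in $[-\infty,\infty)$, and harmonic off $\TT$, including at infinity. By the maximum principle it is at most $J_r(\alpha)$ for all $\zeta$.

Now rotate $x$ so that $|P(1)|=\|P\|_\infty$, and sum over the zeros $\zeta$ of $P$. In view of (\ref{eq:additive}),
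\[ \delta_r(P)\le\log|P(1)|-\int_\TT\log|P|\,W\dd\mu\le dJ_r(\alpha)\le c_rd .\]
\end{pf}

The order of magnitude can be found in any number of variables. For $n=1$, the next result also covers the range where $r$ is much larger than $d$, in which (\ref{eq:degree}) gives no lower bound.

\begin{prop}\label{prop:several}
For $d,r\ge1$, the supremum of $\delta_r(P)$ over the nonzero $P\in\Cset[x_1,\dots,x_n]$ of degree at most $d$ in each variable is $\asymp_n\log\cosh(dr^{-1/n})$.
\end{prop}
\begin{pf}
For the lower bound take $P=\prod_iP_{d,\alpha}(x_i)$ with $\alpha=\frac\pi2(2r)^{-1/n}$. Outside a set of measure $1/(2r)$ we have $|P|\le\|P\|_\infty/T_d(\sec\alpha)$. Thus $\delta_r(P)\ge\frac12\log\cosh(d\alpha)$.

For the upper bound put $\psi(s)=\log T_d(\sec\frac{\pi s}2)$. The Remez inequality of \cite{TY} states that a one-variable polynomial of degree at most $d$, bounded by $1$ outside a subset of $\TT$ of measure $s$, is bounded by $\e^{\psi(s)}$ on $\TT$. Hence $\sigma(\psi(s))\ge s$ when $n=1$. Starting from a maximum point and applying this to one variable at a time gives $\sigma(n\psi(s))\ge s^n$ in general. By (\ref{eq:layer}), with $1-s=\e^{-z/r}$,
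\[ \delta_r(P)\le n\int_0^\infty\psi(s^{1/n})\e^{-z}\dd z .\]
Since $\arccosh\sec\frac{\pi s}2\ll s\log\frac2{1-s}$, we have $\psi(s^{1/n})=\log\cosh(dr^{-1/n}Z)$ with $Z\ll_nz^{1/n}(1+z)$. The result follows from $\log\cosh(tZ)\le(1+Z^2)\log\cosh t$.
\end{pf}

\subsection{The case of a fixed rational function}

There is no uniform rate for rational functions of given degree. For instance, $1/(1+\epsilon-x)$ has sup norm $1/\epsilon$, while its measure $m_r$ is at most $m_r(1/(1-x))$ for all $\epsilon>0$. For each fixed function, however, the classical computation of extreme values applies.

\begin{prop}\label{prop:fixed}
Let $P\in\Cset(x_1,\dots,x_n)$ have nonconstant modulus on $\TT^n$. There are a rational number $\lambda>0$, an integer $j\ge0$ and a constant $C$ such that, as $r\to\infty$,
\[ m_r(P)=\begin{cases}\log\|P\|_\infty-(C+o(1))(r\log^jr)^{-1/\lambda},\quad C>0,&\text{if }\|P\|_\infty<\infty,\\[3pt] \lambda^{-1}\log(r\log^jr)+C+o(1),&\text{if }\|P\|_\infty=\infty.\end{cases}\]
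\end{prop}
\begin{pf}
Put $Y=1-|P|/\|P\|_\infty$ in the first case and $Y=1/|P|$ in the second. The measure $\mu\{Y\le t\}$ is positive for $t>0$ and tends to $0$ with $t$. Substituting $x_i=\frac{1+\ii y_i}{1-\ii y_i}$, we see that it is $\pi^{-n}$ times the volume of the semialgebraic set
\[ \Bigl\{(y,z)\in\Rset^n\times\Rset:\ Y\le t,\ 0\le z\le\prod_i(1+y_i^2)^{-1}\Bigr\}.\]
By the theorem of Comte, Lion and Rolin \cite{CLR}, such a volume is a polynomial in globally subanalytic functions of $t$ and their logarithms. Near $t=0$ it is thus a polynomial in $\log t$ whose coefficients are convergent Puiseux series. So $\mu\{Y\le t\}\sim ct^\lambda|\log t|^j$, with $c>0$ and with $\lambda,j$ as in the statement. Inverting, we find $c'>0$ such that, as $s\to0$,
\[ \log\|P\|_\infty-u^*(s)\sim c'\Bigl(\frac s{|\log s|^j}\Bigr)^{1/\lambda}\quad\text{or}\quad u^*(s)=\frac1\lambda\log\frac{|\log s|^j}s-\log c'+o(1),\]
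according to the case.

Insert this in the first formula of (\ref{eq:layer}). Since $u^*$ is integrable, the range $s>r^{-1/2}$ contributes $O_P(r\e^{-\sqrt r/2})$. In the remaining range put $s=z/r$. For $r\ge3$, the ratio $|\log s|/\log r$ lies between $\frac12$ and $1+|\log z|$, and it tends to $1$ for fixed $z$. Dominated convergence gives the result, with $C=c'\,\Gamma(1+1/\lambda)$ in the first case and $C=-\log c'-\Gamma'(1)/\lambda$ in the second.
\end{pf}

\begin{thebibliography}{XXXXXX}

\bibitem[AV19]{AV} S. Akhtari, J. D. Vaaler, Lower bounds for Mahler measure that depend on the number of monomials, {\em Int. J. Number Theory} {\bf 15} (2019); arXiv:1810.12413.

\bibitem[Bar02]{B} A. Barvinok, Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits, {\em Found. Comput. Math.} {\bf 2} (2002), 393--412.

\bibitem[BSW17]{BSW} A. Borichev, M. Sodin, B. Weiss, Spectra of stationary processes on $\Zset$, arXiv:1701.03407.

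\bibitem[CLR00]{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, {\em Illinois J. Math.} {\bf 44} (2000), 884--888.

\bibitem[DS17]{DS} E. Dobrowolski, C. Smyth, Mahler measures of polynomials that are sums of a bounded number of monomials, {\em Int. J. Number Theory} {\bf 13} (2017), 1603--1610.

\bibitem[GO04]{GO} Y. Gon, H. Oyanagi, Generalized Mahler measures and multiple sine functions, {\em Internat. J. Math.} {\bf 15} (2004), 425--442.

\bibitem[IL13]{IL} Z. Issa, M. Lal\'{\i}n, A generalization of a theorem of Boyd and Lawton, {\em Canad. Math. Bull.} {\bf 56} (2013); arXiv:1203.5379.

\bibitem[KKT21]{KKT} B. Kashin, S. Konyagin, V. Temlyakov, Sampling discretization of the uniform norm, arXiv:2104.01229.

\bibitem[KT23]{KT} E. D. Kosov, V. N. Temlyakov, Sampling discretization of the uniform norm and applications, arXiv:2306.14207.

\bibitem[Lal08]{L} M. N. Lal\'{\i}n, Mahler measures and computations with regulators, {\em J. Number Theory} {\bf 128} (2008); arXiv:math/0611624.

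\bibitem[Mah60]{M} K. Mahler, An application of Jensen's formula to polynomials, {\em Mathematika} {\bf 7} (1960), 98--100.

\bibitem[Mor44]{Mo} L. J. Mordell, Observation on the minimum of a positive quadratic form in eight variables, {\em J. London Math. Soc.} {\bf 19} (1944), 3--6.

\bibitem[Naz93]{N1} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, {\em Algebra i Analiz} {\bf 5} (1993), no. 4, 3--66; translation in {\em St. Petersburg Math. J.} {\bf 5} (1994), 663--717.

\bibitem[Naz00]{N2} F. L. Nazarov, Complete version of Tur\'an's lemma for trigonometric polynomials on the unit circumference, {\em Complex analysis, operators, and related topics}, 239--246, Oper. Theory Adv. Appl. 113, Birkh\"auser, Basel, 2000.

\bibitem[SVC11]{SVC} N. J. A. Sloane, V. A. Vaishampayan, S. I. R. Costa, A note on projecting the cubic lattice, {\em Discrete Comput. Geom.} {\bf 46} (2011), 472--478.

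\bibitem[TY20]{TY} S. Tikhonov, P. Yuditskii, Sharp Remez inequality, {\em Constr. Approx.} {\bf 52} (2020); arXiv:1809.09726.

\end{thebibliography}
\end{document}
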